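\documentclass[10pt]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks,citecolor=cyan,linkcolor=teal]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\HH}{\mathbb H}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\deG}{\partial\Gamma}
\newcommand{\calC}{\mathcal C}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Stab}{{\rm Stab}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title[Restrictions on hyperconvex representations]{A short proof of the Kleinian restrictions on hyperconvex representations}
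\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Farre, Pozzetti and Viaggi proved that a hyperbolic group with a hyperconvex representation in $\PSL(d,\C)$ is virtually isomorphic to a convex-cocompact Kleinian group. We give a short proof that treats all one-ended groups at once, and uses neither Ha\"issinsky's theorems on planar boundaries nor Markovic's theorem on quasi-symmetric groups. We also give an elementary proof that the limit set has Hausdorff dimension smaller than $2$ whenever the boundary of the group is not a sphere.
\end{abstract}

\maketitle

\section{Introduction}

A discrete subgroup of $\PSL(2,\C)$, or \emph{Kleinian group}, is \emph{convex-cocompact} if it acts cocompactly on a non-empty closed convex subset of $\HH^3$. Such a group $\G$ is hyperbolic, and we are concerned with two of its features:
\begin{enumerate}[(i)]
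\item Its Gromov boundary $\deG$ embeds equivariantly in $\CP$, as the limit set.
\item The limit set has Hausdorff dimension smaller than $2$, unless $\G$ is a uniform lattice \cite{Sul84,Tuk84}.
\end{enumerate}

In higher rank, the role of convex-cocompactness is played by the \emph{Anosov} condition of Labourie \cite{Lab} and Guichard--Wienhard \cite{GW}. Pozzetti--Sambarino--Wienhard \cite{PSW} isolated a further transversality condition, \emph{hyperconvexity} (Definition \ref{d.hyp}), under which a version of (i) survives in $\PSL(d,\C)$. In place of one equivariant embedding there is an equivariant family of embeddings $\xi_t:\deG\to\CP$, the \emph{tangent projections}, indexed by $t\in\deG$. Farre--Pozzetti--Viaggi \cite{FPV} used this family to prove the first assertion of the following theorem.

\begin{thmA}\label{t.A}
Let $\rho:\G\to\PSL(d,\C)$ be $k$-hyperconvex. Then $\G$ is virtually isomorphic to a convex-cocompact Kleinian group. In fact, every torsion-free finite index subgroup of $\rho(\G)$ is isomorphic to such a group.
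\end{thmA}

\noindent As in \cite{FPV}, virtual isomorphism allows passing to finite index subgroups and dividing by finite normal subgroups.

The proof in \cite{FPV}, which is also outlined in the survey \cite{Can}, has three cases. If $\deG$ is a sphere, it applies Sullivan's theorem on uniformly quasi-conformal groups. If $\deG$ is a Sierpinski carpet or a circle, it first extends the action across the complementary disks. This requires uniform quasi-circle and quasi-symmetry estimates, Markovic's theorem \cite{Mar}, and a gluing result of Bonk \cite{Bonk11}. The remaining groups are handled by theorems of Ha\"issinsky \cite{Ha}, which rest on JSJ decompositions, the work of Agol and Wise on cubulated groups, and Thurston's hyperbolization theorem. Quoting \cite[Theorem 1.4]{Ha}, on boundaries that embed quasi-symmetrically in $\CP$, would be quicker but would invoke the same machinery. So would combining \cite{KK,Ha} with the recently announced proof of Cannon's conjecture \cite{OAI}.

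The proof given here uses Sullivan's theorem and none of the other results just listed. It rests on two observations about a one-ended group $\G$.
\begin{enumerate}
\item The \emph{parameter} $t$ ranges over a connected space. Hence the curves of $\deG$ that bound the complementary disks of $\xi_t(\deG)$ do not depend on $t$, and $\G$ permutes them. An abstract planar boundary need not have this property \cite[\S8]{KK}.
\item The disks can be filled for all $t$ at once, \emph{before} any estimate is made, with the Douady--Earle extension. This extends the $\xi_t$ to a continuous equivariant family of homeomorphisms $F_t$ from a sphere to $\CP$. Compactness alone then bounds the dilatation of $F_tF_s^{-1}$.
\end{enumerate}
Stallings' theorem and Klein combination take care of groups with more ends. Besides classical plane topology and complex analysis, we use two standard theorems from the 1990s: one-ended hyperbolic groups have no cut points at infinity, and convergence groups of the circle are Fuchsian. Both already underlie the earlier proof, through \cite{Ha} and \cite{KK}.

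The plan of filling the holes and applying Sullivan's theorem goes back to Bonk--Kleiner (see \cite{Bonk06}), and is followed in \cite{Ha,FPV}. Bounding cross-ratios by cocompactness on triples is the idea behind the sphere case of \cite{FPV}. For surface groups, the family of complementary disks is studied with Teichm\"uller-theoretic tools in \cite{FPV2}.

\medskip
The same family of embeddings gives the analogue of (ii).

\begin{thmA}\label{t.B}
Let $\rho:\G\to\PSL(d,\C)$ be $k$-hyperconvex. If $\deG$ is a $2$-sphere, then $\G$ is virtually isomorphic to a uniform lattice in $\PSL(2,\C)$. Otherwise the limit set $\Lambda^{d-k}_\rho\subset\Gr_{d-k}(\C^d)$ has Hausdorff dimension smaller than $2$, and in particular its $2$-dimensional Hausdorff measure is zero.
\end{thmA}

The vanishing of the measure, and the strict inequality for carpets and circles, are proved in \cite{FPV}. Canary--Zhang--Zimmer \cite{CZZ} deduced the strict inequality in general, by combining that vanishing with the Ahlfors regularity of Patterson--Sullivan measures. We show directly that the sets $\xi_t(\deG)$ are porous, with no use of measures or of Theorem \ref{t.A}. The version for partial flag manifolds follows as well (Theorem \ref{t.flag}).

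\setcounter{tocdepth}{1}
\tableofcontents

\section{The family of tangent projections}

This section contains no new results. We include proofs so that the paper is independent of \cite{FPV}. Both theorems are trivial for elementary groups, so $\G$ is assumed to be non-elementary. We write $X^{(n)}$ for the space of $n$-tuples of distinct points of $X$. A non-elementary hyperbolic group $\G$ acts properly discontinuously and cocompactly on $\deG^{(3)}$ \cite{Bow}.

\subsection{Anosov representations}
Let $\sigma_1(g)\ge\dots\ge\sigma_d(g)$ be the singular values of $g\in\PSL(d,\C)$. If the \emph{$j$-th gap} $\log(\sigma_j(g)/\sigma_{j+1}(g))$ is positive, let $U_j(g)$ be the span of the $j$ longest axes of the image under $g$ of the unit ball.

\begin{dfn}[Anosov representation]
A representation $\rho:\G\to\PSL(d,\C)$ is \emph{$j$-Anosov} if there are $c,c'>0$ such that the $j$-th gap of $\rho(\g)$ is at least $c|\g|-c'$ for all $\g\in\G$, where $|\cdot|$ is a word length.
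\end{dfn}

Such a representation has finite kernel and is also $(d-j)$-Anosov. We use the following standard properties \cite{KLP,BPS}; see also \cite[\S2]{CZZ}. There is a continuous equivariant \emph{boundary map} $x\in\deG\mapsto x^j\in\Gr_j(\C^d)$, given by $x^j=\lim U_j(\rho(\g_n))$ for $\g_n\to x$. Its image is the \emph{limit set} $\Lambda^j_\rho$. Boundary maps of different dimensions are nested, and $x^j\oplus y^{d-j}=\C^d$ for $x\ne y$. Finally, if $\g_n\to x$ and $\g_n^{-1}\to y$, then
\begin{equation}\label{e.dyn}
\g_nz\to x\ \text{ for } z\in\deG\setminus\{y\},\qquad \rho(\g_n)W\to x^j\ \text{ for } W\oplus y^{d-j}=\C^d,
\end{equation}
locally uniformly in $z$ and $W$. By convention every representation is $0$- and $d$-Anosov, with $x^0=0$ and $x^d=\C^d$.

The next lemma comes from \cite{PSW,BP}.

\begin{lem}\label{l.diag}
Let $\rho$ be $j$-Anosov. Let $\Phi:\deG^{(2)}\to\Gr_j(\C^d)$ be continuous and equivariant, with $\Phi(x,y)\oplus z^{d-j}=\C^d$ for all $(x,y,z)\in\deG^{(3)}$. Then setting $\Phi(x,x)=x^j$ extends $\Phi$ continuously to $\deG\times\deG$.
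\end{lem}

\begin{proof}
Let $x_n\neq y_n$ both tend to $x$, and fix $z\ne x$. Passing to a subsequence, write $(x_n,y_n,z)=\g_n(a_n,b_n,c_n)$ with $(a_n,b_n,c_n)\to(a,b,c)\in\deG^{(3)}$. The $\g_n$ leave every finite set, so we may assume that $\g_n\to x'\in\deG$ and $\g_n^{-1}\to y'\in\deG$. By \eqref{e.dyn}, each of the sequences $x_n,y_n,z$ tends to $x'$ unless the corresponding point among $a,b,c$ equals $y'$. There is at most one exception and $z\ne x$, so $x'=x$ and $y'=c$. As $\Phi(a,b)$ is transverse to $c^{d-j}$, \eqref{e.dyn} gives $\Phi(x_n,y_n)=\rho(\g_n)\Phi(a_n,b_n)\to x^j$.
\end{proof}

\subsection{Hyperconvexity and wedge products}

\begin{dfn}[$k$-hyperconvex]\label{d.hyp}
For $1\le k\le d-1$, a $\{k-1,k+1,d-k\}$-Anosov representation is \emph{$k$-hyperconvex} if for all $(x,y,z)\in\deG^{(3)}$
\begin{equation}\label{e.hyp}
\big((x^{d-k}\cap z^{k+1})+z^{k-1}\big)\cap\big((y^{d-k}\cap z^{k+1})+z^{k-1}\big)=z^{k-1}.
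\end{equation}
\end{dfn}

For $k=d-1$ this says that $\rho$ is $\{1,2\}$-Anosov and that
\begin{equation}\label{e.112}
x^1\oplus y^1\oplus z^{d-2}=\C^d\qquad\text{for all }(x,y,z)\in\deG^{(3)}.
\end{equation}
As observed in \cite{PSW}, exterior powers reduce everything to this case.

\begin{lem}\label{l.wedge}
Let $\rho$ be $k$-hyperconvex, $j=d-k$ and $N=\dim\wedge^j\C^d$. Then $\wedge^j\rho$ is $(N-1)$-hyperconvex, and its first limit set is the image of $\Lambda^j_\rho$ under the Pl\"ucker embedding.
\end{lem}

\begin{proof}
The singular values of $\wedge^jg$ are the products of $j$ singular values of $g$. So its first gap is the $j$-th gap of $g$, and its second gap is the smaller of the $(j-1)$-th and $(j+1)$-th gaps of $g$ (omitting indices $0$ and $d$). Hence $\wedge^j\rho$ is $\{1,2\}$-Anosov.

Identify $\wedge^j\C^d$ with the dual of $\wedge^k\C^d$ by the wedge product. Computing $U_1$ and $U_{N-2}$ in a basis of axes and passing to the limit, we find that the boundary maps of dimensions $1$ and $N-2$ send $z$ to $\wedge^jz^j$ and to the annihilator of the plane
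\[
P_z=(\wedge^{k-1}z^{k-1})\wedge z^{k+1}\cong z^{k+1}/z^{k-1}.
\]
For $x\ne z$, a generator of $\wedge^jx^j$ restricts to a linear form on $P_z$ with kernel
\[
\big((x^j+z^{k-1})\cap z^{k+1}\big)/z^{k-1}=\big((x^j\cap z^{k+1})+z^{k-1}\big)/z^{k-1}.
\]
By \eqref{e.hyp}, the forms given by distinct points $x,y\neq z$ are independent on $P_z$. This is \eqref{e.112} for $\wedge^j\rho$.
\end{proof}

\subsection{Conformal families}
The following notion is all that the proof of Theorem \ref{t.A} retains from the representation.

\begin{dfn}[Conformal family]
A \emph{conformal family} for $\G$ is a continuous map $(t,x)\in\deG\times\deG\mapsto\xi_t(x)\in\CP$ such that each $\xi_t$ is injective, and for all $\g\in\G$ and $t\in\deG$ there is $A(\g,t)\in\PSL(2,\C)$ with
\begin{equation}\label{e.equiv}
\xi_{\g t}\circ\g=A(\g,t)\circ\xi_t.
\end{equation}
We set $\Lambda_t=\xi_t(\deG)$.
\end{dfn}

Composing with M\"obius transformations that vary continuously with $t$, we always arrange that three chosen points of $\deG$ are sent to $0,1,\infty$ by every $\xi_t$. We write $\B(a,b,c,w)$ for the \emph{cross-ratio}, normalized as the image of $w$ under the M\"obius transformation that sends $(a,b,c)$ to $(0,1,\infty)$.

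\begin{prop}[{cf.\ \cite[\S2]{FPV}}]\label{p.family}
A group with a hyperconvex representation has a conformal family.
\end{prop}

\begin{proof}
By Lemma \ref{l.wedge} we may assume that $k=d-1$. By \eqref{e.112} and Lemma \ref{l.diag}, the map $\Phi(x,t)=x^1\oplus t^{d-2}$ extends continuously by $\Phi(t,t)=t^{d-1}$. The \emph{tangent projection} at $t$ is
\[
\xi_t(x)=\Phi(x,t)/t^{d-2}\in\mathbb P(\C^d/t^{d-2}).
\]
It is injective, by \eqref{e.112} and because $x^1\not\subset t^{d-1}$ for $x\ne t$. Fix three points of $\deG$, and identify $\mathbb P(\C^d/t^{d-2})$ with $\CP$ by sending their images to $0,1,\infty$. Then $\xi_t(x)$ is continuous in $(t,x)$, and \eqref{e.equiv} holds with $A(\g,t)$ the projective map induced by $\rho(\g)$.
\end{proof}

\section{Groups admitting a conformal family}

We prove the following statement, and deduce Theorem \ref{t.A} from it in \S\ref{ss.general}.

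\begin{thm}\label{t.oneend}
Let $\G$ be a one-ended hyperbolic group with a conformal family. Then there is a homomorphism $\G\to\PSL(2,\C)$ with finite kernel, whose image is a convex-cocompact Kleinian group with limit set homeomorphic to $\deG$.
\end{thm}

\subsection{Quasi-conformal maps and Jordan curves}
We first state the results to be quoted. Let $\D$ be the unit disk, $S^1$ its boundary, and $\Aut(\D)$ its group of M\"obius transformations. The \emph{dilatation} of a homeomorphism $g$ of $\C$ at $w$ is
\[
H_g(w)=\limsup_{r\to0}\frac{\max_{|\zeta-w|=r}|g(\zeta)-g(w)|}{\min_{|\zeta-w|=r}|g(\zeta)-g(w)|}.
\]
Where $g$ is a local diffeomorphism, this is the ratio of the singular values of $dg$. If $g$ preserves orientation and $H_g\le K$ everywhere on $\C$, then $g$ is a $K$-quasi-conformal homeomorphism of $\CP$ \cite[\S IV.4]{LV}.

\begin{thm}[Sullivan \cite{Sul81}, Tukia \cite{Tuk80}]\label{t.sullivan}
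A group of $K$-quasi-conformal homeomorphisms of $\CP$ is quasi-conformally conjugate to a subgroup of $\PSL(2,\C)$.
\end{thm}

The boundary of a one-ended hyperbolic group is connected, locally connected, and without cut points, by Bestvina--Mess \cite{BM}, Bowditch \cite{Bow2} and Swarup \cite{Swa}. We apply to it a classical fact of plane topology.

\begin{thm}[{\cite[Chapter VI]{Why}, \cite[\S61]{Kur}}]\label{t.plane}
Let $\Lambda\subset\CP$ be a non-degenerate locally connected continuum without cut points. Then the components of $\CP\setminus\Lambda$ are Jordan domains, and for each $\epsilon>0$ only finitely many of them have spherical diameter greater than $\epsilon$.
\end{thm}

\begin{thm}[Tukia \cite{Tuk88}, Gabai \cite{Gab}, Casson--Jungreis \cite{CJ}]\label{t.circle}
Let a group $G$ act on an oriented circle $C$ by orientation preserving homeomorphisms, properly discontinuously and cocompactly on $C^{(3)}$. Then some orientation preserving homeomorphism $S^1\to C$ conjugates this action to an action by elements of $\Aut(\D)$ that is cocompact on $\D$.
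\end{thm}

\begin{thm}[{Douady--Earle \cite[Theorem 1 and Proposition 2]{DE}}]\label{t.DE}
Every orientation preserving homeomorphism $f$ of $S^1$ has an extension $E(f)$ to a homeomorphism of $\overline\D$, which is a diffeomorphism of $\D$, so that $E(\mu f\nu)=\mu E(f)\nu$ for all $\mu,\nu\in\Aut(\D)$. If $f_n\to f$ uniformly, then $E(f_n)\to E(f)$ uniformly on $\overline\D$ and locally in $C^1$ on $\D$.
\end{thm}

Together with the Riemann mapping theorem, this gives a canonical way to fill a parametrized Jordan curve.

\begin{lem}\label{l.fill}
Every embedding $c:S^1\to\CP$ extends to a homeomorphism ${\rm Fill}(c)$ from $\overline\D$ onto the closed disk to the left of $c$, which is a diffeomorphism on $\D$, in such a way that:
\begin{enumerate}
\item ${\rm Fill}(A\circ c\circ\mu)=A\circ{\rm Fill}(c)\circ\mu$ for all $A\in\PSL(2,\C)$ and $\mu\in\Aut(\D)$.
\item If embeddings $c_n$ converge uniformly to $c$, then ${\rm Fill}(c_n)\to{\rm Fill}(c)$ uniformly, and the dilatations converge locally uniformly on $\D$.
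\end{enumerate}
\end{lem}

\begin{proof}
Let $u$ be a Riemann map from $\D$ onto the disk to the left of $c$, extended to a homeomorphism of the closures by Carath\'eodory's theorem. Set ${\rm Fill}(c)=u\circ E(u^{-1}c)$. By the naturality of $E$, this does not depend on $u$ and satisfies (1).

For (2), we may assume that $c$ lies in $\C$ and winds once positively around $0$. The same then holds for $c_n$ with $n$ large. Normalize the Riemann maps to fix $0$ with positive derivative. Rad\'o's theorem \cite[Theorem 2.11]{Pom} says that $u_n\to u$ uniformly on $\overline\D$. As $u$ is injective, $u_n^{-1}c_n\to u^{-1}c$ uniformly. Now apply Theorem \ref{t.DE}, noting that ${\rm Fill}(c_n)$ has the same dilatation as $E(u_n^{-1}c_n)$.
\end{proof}

\subsection{Proof of Theorem \ref{t.oneend}}

\subsubsection{Step 1: peripheral curves}
For an oriented Jordan curve $C\subset\deG$, let $D_t(C)$ be the open disk to the left of $\xi_t(C)$. Call $C$ \emph{peripheral} if $D_t(C)\cap\Lambda_t=\emptyset$.

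\begin{lem}\label{l.periph}
The set $\calC$ of peripheral curves does not depend on $t$ and is $\G$-invariant. Moreover:
\begin{enumerate}
\item For each $t$, the map $C\mapsto D_t(C)$ is a bijection from $\calC$ to the set of components of $\CP\setminus\Lambda_t$.
\item If $C_n\in\calC$ are distinct, then $\diam C_n\to0$ and $\sup_t\diam D_t(C_n)\to0$.
\item There are finitely many $\G$-orbits in $\calC$, and $\Stab(C)$ acts cocompactly on $C^{(3)}$ for each $C\in\calC$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C\subset\deG$ be an oriented Jordan curve and $x\in\deG\setminus C$. The side of $\xi_t(C)$ on which $\xi_t(x)$ lies is locally constant in $t$. Indeed, in a chart whose point at infinity is on the other side, it is given by the sign of a winding number. Since $\deG$ is connected, this side is independent of $t$, and hence so is $\calC$. By \eqref{e.equiv} we have $D_{\g t}(\g C)=A(\g,t)D_t(C)$ and $\Lambda_{\g t}=A(\g,t)\Lambda_t$, so $\calC$ is invariant.

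Theorem \ref{t.plane} gives (1), and it gives $\diam C_n\to0$. By uniform continuity of $\xi$, the diameter of $\xi_t(C_n)$ tends to $0$ uniformly in $t$. If $\xi_t(C_n)$ lies in a small round disk, then so does $D_t(C_n)$, because it omits $0,1,\infty\in\Lambda_t$. This proves (2).

For (3) we argue as in \cite[Theorem 8]{KK}. Let $L\subset\deG^{(3)}$ be a compact set whose translates cover $\deG^{(3)}$. By (2), only finitely many $C\in\calC$ have $C^{(3)}\cap L\neq\emptyset$. So the preimage of $L$ in the disjoint union $\bigsqcup_{C\in\calC}C^{(3)}$ is compact, and its translates cover this union. This is equivalent to (3).
\end{proof}

Note that $\calC$ is empty if $\deG$ is a sphere, and has two elements if $\deG$ is a circle. Distinct peripheral curves are allowed to meet.

\subsubsection{Step 2: filling all the embeddings at once}
Choose representatives $C_i$ of the orbits in $\calC$, and apply Theorem \ref{t.circle} to $\Stab(C_i)$ to get parametrizations $h_{C_i}:S^1\to C_i$. For every other $C\in\calC$, write $C=\alpha C_i$ for some $\alpha\in\G$ and set $h_C=\alpha h_{C_i}$. Then
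\[
\mu(\g,C):=h_{\g C}^{-1}\circ\g\circ h_C\in\Aut(\D)\qquad\text{for all }\g\in\G,\ C\in\calC.
\]
The formula $\g(C,p)=(\g C,\mu(\g,C)p)$ defines a conformal action of $\G$ on the disjoint union of disks $S=\calC\times\D$. It is cocompact, since there are finitely many orbits of disks and each stabilizer is cocompact.

Consider the $\G$-set $\Sigma=\deG\sqcup S$, and define $F_t:\Sigma\to\CP$ by
\[
F_t|_{\deG}=\xi_t,\qquad F_t(C,p)={\rm Fill}(\xi_th_C)(p).
\]
By Lemma \ref{l.periph}(1), each $F_t$ is a bijection. Since $\xi_{\g t}h_{\g C}\mu(\g,C)=A(\g,t)\xi_th_C$, Lemma \ref{l.fill}(1) gives
\begin{equation}\label{e.equivF}
F_{\g t}\circ\g=A(\g,t)\circ F_t.
\end{equation}
Fix $o\in\deG$, and give $\Sigma$ the topology for which $F_o$ is a homeomorphism. Then $\deG$ is embedded in $\Sigma$, and so is each closed disk $\overline\D_C=C\cup(\{C\}\times\D)$, identified with $\overline\D$ by means of $h_C$.

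\begin{lem}\label{l.cont}
The map $(t,q)\in\deG\times\Sigma\mapsto F_t(q)$ is continuous. In particular, each $F_t$ is a homeomorphism.
\end{lem}

\begin{proof}
Let $(t_n,q_n)\to(t,q)$. Passing to subsequences, we may assume that the $q_n$ all lie in $\deG$, or all lie in one disk $\overline\D_C$, or lie in disks $\overline\D_{C_n}$ with the $C_n$ distinct. The first two cases follow from the continuity of $\xi$ and Lemma \ref{l.fill}(2).

In the third case, pick $x_n\in C_n$. By Lemma \ref{l.periph}(2), the distance between $F_s(q_n)$ and $\xi_s(x_n)$ tends to $0$ uniformly in $s$. Taking $s=o$ shows that $x_n\to q$, so $q\in\deG$. Taking $s=t_n$ then shows that $F_{t_n}(q_n)\to\xi_t(q)=F_t(q)$.
\end{proof}

\subsubsection{Step 3: bounding the dilatation}

\begin{prop}\label{p.qc}
There is $K$ such that $F_tF_s^{-1}$ is $K$-quasi-conformal for all $s,t\in\deG$.
\end{prop}

\begin{proof}
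The homeomorphism $g=F_tF_s^{-1}$ fixes $\infty$. It preserves orientation, because it varies continuously with $t$ in a connected space and is the identity for $t=s$. It remains to bound $H_g(w)$ for every $w\in\C$.

\emph{Points outside $\Lambda_s$.} The dilatation of the diffeomorphism $F_t|_S$ at $q$ is a function of $(t,q)\in\deG\times S$. It is continuous by Lemma \ref{l.fill}(2), and $\G$-invariant by \eqref{e.equivF}. As $\G$ acts cocompactly on $\deG\times S$, it is bounded by some $K_0$. Hence $H_g\le K_0^2$ outside $\Lambda_s$.

\emph{Points of $\Lambda_s$.} For $(x,y,z)\in\deG^{(3)}$ and $q\in\Sigma$, set
\[
\B_t(x,y,z,q)=\B\big(F_t(x),F_t(y),F_t(z),F_t(q)\big)\in\CP.
\]
This is continuous in all five variables by Lemma \ref{l.cont}, and $\G$-invariant by \eqref{e.equivF}. The set
\[
\mathcal Q=\big\{(s,t,x,y,z,q)\in\deG^2\times\deG^{(3)}\times\Sigma\ \big|\ |\B_s(x,y,z,q)|=1\big\}
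\]
is closed and invariant. Since $\deG$ and $\Sigma$ are compact, $\G$ acts cocompactly on it. On $\mathcal Q$ we have $q\ne x,z$, so $\B_t$ takes neither of the values $0,\infty$. Therefore $K_1^{-1}\le|\B_t|\le K_1$ on $\mathcal Q$, for some $K_1$.

Now let $w=\xi_s(x)\in\C$ and $r>0$, and let $z$ be the point of $\deG$ normalized to $\infty$. The connected set $\Lambda_s$ contains $w$ and $\infty$, so it meets the circle $|\zeta-w|=r$ at some point $\zeta_0=\xi_s(y)$. For any $\zeta=F_s(q)$ on this circle we have $(s,t,x,y,z,q)\in\mathcal Q$, and so
\[
K_1^{-1}\le|\B_t(x,y,z,q)|=\frac{|g(\zeta)-g(w)|}{|g(\zeta_0)-g(w)|}\le K_1.
\]
Hence $H_g(w)\le K_1^2$.
\end{proof}

\subsubsection{Conclusion}
By \eqref{e.equivF}, the action of $\G$ on $\Sigma$ is conjugate to the action on $\CP$ given by
\[
F_o\circ\g\circ F_o^{-1}=(F_oF_{\g o}^{-1})\circ A(\g,o).
\]
These maps are $K$-quasi-conformal by Proposition \ref{p.qc}. Theorem \ref{t.sullivan} provides a homeomorphism $\phi$ of $\CP$ and a homomorphism $\kappa:\G\to\PSL(2,\C)$ for which the embedding $\eta=\phi\circ\xi_o:\deG\to\CP$ is equivariant.

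Send $(x,y,z)\in\deG^{(3)}$ to the foot of the perpendicular from $\eta(y)$ to the geodesic joining $\eta(x)$ and $\eta(z)$. This map $\deG^{(3)}\to\HH^3$ is continuous, proper and equivariant. So $\kappa$ has finite kernel and discrete image, and the action on the image of the map is cocompact. As $\deG$ is connected, that image is the union of all geodesics with endpoints in $\eta(\deG)$. The convex hull of $\eta(\deG)$ lies within bounded distance of this union. Thus $\kappa(\G)$ is convex-cocompact, with limit set $\eta(\deG)$. \qed

\subsection{The general case}\label{ss.general}

\begin{proof}[Proof of Theorem \ref{t.A}]
The kernel of $\rho$ is finite, and by Selberg's lemma $\rho(\G)$ has a torsion-free subgroup of finite index. The inclusion of any such subgroup is again hyperconvex. So it suffices to show that $\G$ is isomorphic to a convex-cocompact Kleinian group when it is torsion-free.

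Proposition \ref{p.family} gives a conformal family $\xi$. By the theorems of Grushko and Stallings \cite{Sta}, $\G=\G_1*\dots*\G_n$ with each $\G_i$ infinite cyclic or one-ended. Each $\G_i$ is a retract of $\G$, hence undistorted, so it is hyperbolic and $\partial\G_i$ embeds equivariantly in $\deG$. If $\G_i$ is one-ended, then $\xi$ restricts to a conformal family on $\partial\G_i\times\partial\G_i$. By Theorem \ref{t.oneend}, $\G_i$ is then isomorphic to a convex-cocompact Kleinian group $G_i$ with limit set homeomorphic to $\partial\G_i$. If $\G_i$ is cyclic, let $G_i$ be generated by a loxodromic element. This settles the case $n=1$.

If $n\ge2$, then $\deG$ is disconnected, so $\partial\G_i\ne\deG$. As $\deG$ embeds in $\CP$, no $\partial\G_i$ is a sphere. Thus each $G_i$ has non-empty domain of discontinuity $\Omega_i$. Choose closed round disks $B_i\subset\Omega_i$ disjoint from their non-trivial $G_i$-translates, and conjugate $G_2$ so that $B_1$ and $B_2$ are the two sides of one circle. By Klein's combination theorem \cite[Chapter VII]{Mas}, $\langle G_1,G_2\rangle$ is discrete and isomorphic to $G_1*G_2$, and its Kleinian manifold is the boundary connected sum of the compact manifolds $(\HH^3\cup\Omega_i)/G_i$. It is therefore convex-cocompact with non-empty domain of discontinuity, and we conclude by induction.
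\end{proof}

\section{Dimension of the limit sets}

We bound the upper box dimension, which dominates the Hausdorff dimension. Recall that it is the infimum of the $\delta$ such that $\epsilon$-separated subsets have $O(\epsilon^{-\delta})$ points. The first proposition adapts to conformal families the classical fact that convex-cocompact groups other than lattices have porous limit sets.

\begin{prop}\label{p.porous}
Let $\xi$ be a conformal family for $\G$. If $\deG$ is not a sphere, then each $\Lambda_t$ has upper box dimension smaller than $2$.
\end{prop}

\begin{proof}
We claim that no sequence $M_n\Lambda_t$, with $M_n\in\PSL(2,\C)$, converges to $\CP$ in the Hausdorff topology. Suppose one does, and choose $\tau_n\in\deG^{(3)}$ with $M_n\xi_t(\tau_n)\to(0,1,\infty)$. Passing to a subsequence, write $\tau_n=\g_n\tau_n'$ with $\tau_n'\to\tau\in\deG^{(3)}$ and $s_n=\g_n^{-1}t\to s$. By \eqref{e.equiv}, the map $M_n'=M_nA(\g_n,s_n)$ sends $\xi_{s_n}(\tau_n')$ to $M_n\xi_t(\tau_n)$. Both sequences of triples converge in $(\CP)^{(3)}$, so $M_n'$ converges to some $M'\in\PSL(2,\C)$. Then $M_n\Lambda_t=M_n'\Lambda_{s_n}\to M'\Lambda_s$, which is not $\CP$. This proves the claim.

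Let $\Lambda$ be a M\"obius image of $\Lambda_t$ contained in the unit square. There is an integer $m$ such that, whenever a square is cut into $m^2$ equal squares, one of them misses $\Lambda$. Otherwise, for every $m$, rescale an offending square to have center $0$ and side $\sqrt m$. The rescaled copies of $\Lambda$ would converge to $\CP$, against the claim. By induction, $\Lambda$ is covered by at most $(m^2-1)^n$ squares of side $m^{-n}$. Its upper box dimension is therefore at most $\log(m^2-1)/\log m<2$.
\end{proof}

To return to the limit set we use the following estimate, a form of which appears in \cite{PSW,FPV}.

\begin{prop}\label{p.lip}
Let $\rho$ be $k$-hyperconvex, and let $\xi$ be the family of Proposition \ref{p.family}. For $t\in\deG$ and a compact set $U\subset\deG\setminus\{t\}$, the map $\xi_t(x)\mapsto x^{d-k}$ is Lipschitz on $\xi_t(U)$.
\end{prop}

\begin{proof}
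The Pl\"ucker embedding is bi-Lipschitz, so we may assume that $k=d-1$. On projective spaces we use the metric $\dist([v],[w])=|v\wedge w|/(|v||w|)$. Let $\pi$ be the orthogonal projection onto the plane $(t^{d-2})^\perp$. Up to a fixed M\"obius transformation, $\xi_t(x)=\pi(x^1)$ for $x\in U$.

By \eqref{e.112} and Lemma \ref{l.diag}, the planes $x^1\oplus y^1$ and $x^2$, for $x\ne y$ in $U$, form a compact subset of $\Gr_2(\C^d)$. All of them are transverse to $t^{d-2}$. So there is $c>0$ such that $|\pi v\wedge\pi w|\ge c|v\wedge w|$ whenever $v,w$ lie in one of these planes. Taking unit vectors $v\in x^1$ and $w\in y^1$ gives
\[
\dist(\pi x^1,\pi y^1)\ge|\pi v\wedge\pi w|\ge c\,\dist(x^1,y^1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.B}]
If $\deG$ is a sphere, the limit set of the group given by Theorem \ref{t.oneend} is all of $\CP$, so that group is a uniform lattice. Otherwise, cover $\deG$ by two proper compact subsets. By Proposition \ref{p.lip}, $\Lambda_\rho^{d-k}$ is the union of two Lipschitz images of subsets of sets $\Lambda_t$, and Proposition \ref{p.porous} applies.
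\end{proof}

We end with the refinement for flag manifolds. For carpets and circles it is obtained in \cite[\S5]{FPV} from critical exponent formulas of \cite{PSW,PS}; a direct count suffices.

\begin{thm}\label{t.flag}
Suppose that $\deG$ is not a sphere and that $\rho$ is $k_i$-hyperconvex for $i=1,\dots,l$. Then the set of flags $(x^{d-k_1},\dots,x^{d-k_l})$, $x\in\deG$, has Hausdorff dimension smaller than $2$.
\end{thm}

\begin{proof}
Let $\xi^i$ be the family associated with $k_i$, and let $\B^i_s$ be the cross-ratio pulled back to $\deG$ by $\xi^i_s$. Fix $t$ and $U$ as in Proposition \ref{p.lip}. Let $d_i$ be the metric on $U$ pulled back by $\xi^i_t$ from an affine chart with $\xi^i_t(t)=\infty$. By Proposition \ref{p.porous}, there is $\delta<2$ larger than the upper box dimension of every $(U,d_i)$. By Proposition \ref{p.lip}, it is enough to show that $(U,\max_id_i)$ has upper box dimension at most $\delta$.

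The group $\G$ acts cocompactly on the set of $(s,\tau,y)\in\deG\times\deG^{(3)}\times\deG$ with $|\B^1_s(\tau,y)|\le1$. On this set $y$ is not the third point of $\tau$, so each $|\B^i_s(\tau,y)|$ is finite, and hence bounded by some $L$. Taking $s=t$ and $\tau=(x,z,t)$, we obtain
\[
d_1(x,y)\le d_1(x,z)\quad\Longrightarrow\quad d_i(x,y)\le L\,d_i(x,z)\qquad(x,y,z\in U,\ x\ne z).
\]
Let $Z\subset U$ be $\epsilon$-separated for $\max_id_i$, with at least two points. For $x\in Z$, let $y$ be a $d_1$-nearest point of $Z\setminus\{x\}$, and choose $i(x)$ with $d_{i(x)}(x,y)\ge\epsilon$. Then $d_{i(x)}(x,z)\ge\epsilon/L$ for all $z\in Z\setminus\{x\}$. So each set $\{x\in Z\mid i(x)=i\}$ is $(\epsilon/L)$-separated for $d_i$, and $|Z|=O(\epsilon^{-\delta})$.
\end{proof}

\end{document}
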